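# A SHORT PROOF OF WIENER'S TAUBERIAN THEOREM IN $L^1(G//K)$

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Ben Natan, Benyamini, Hedenmalm, and Weit determined which families of radial integrable functions on $G=SU(1,1)$ generate $L^1(G//K)$, or its ideal $L^1_0(G//K)$ of functions with integral zero. We give a short proof of both parts of their theorem. The norm estimates come from integrating the positive wave kernel. The function theory is reduced to one lemma, proved from the area mean value inequality and the maximum principle. Legendre functions of the second kind, Levinson's loglog theorem, the Ahlfors–Heins theorem, and the Ahlfors distortion theorem are not needed.

## 1. INTRODUCTION

By a theorem of Wiener, a family of functions in $L^1(\mathbb R)$ generates a dense ideal whenever there is no point at which all their Fourier transforms vanish.

Ehrenpreis and Mautner [7] found that this fails for radial functions on $G=SU(1,1)$. The transforms are now analytic in a strip, and one must also prevent them from decaying too fast. Positive results under additional regularity assumptions were obtained in [7] and [3]. The theorem without such assumptions was announced by Ben Natan, Benyamini, Hedenmalm, and Weit in [1] and proved in [2]. It was extended to weighted algebras by Dahlner [4], and to rank one groups and Jacobi transforms by Pusti and Samanta [14], [15].

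These proofs use the resolvent transform of Gelfand, Beurling, Carleman, and Domar (see [6], [9]), and they have two laborious parts. The first is to construct certain elements $b_\lambda$ and $T_\lambda f$ of the algebra and estimate their norms, using identities and asymptotics for Legendre or hypergeometric functions. The second is to control the growth of the resolvent transform. For this, [1] combines the Ahlfors–Heins theorem, factorization in $H^\infty$, the loglog theorem, and the Ahlfors distortion inequality, with a separate adaptation for $L_0^1(G//K)$. The later treatment [15, §6], which follows [9] and [4], still rests on the loglog and distortion theorems.

We keep the resolvent transform and replace both parts. We write $b_\lambda$ and $T_\lambda f$ as integrals of the wave kernel. Since that kernel is positive, each norm estimate becomes an elementary integral. For the growth problem, we observe that the two available bounds on the resolvent transform have logarithms which can be integrated over disks crossing the edge of the strip. This gives a bound on a sequence of large semicircles, and such a sequence suffices for a Phragmén–Lindelöf argument. The same lemma handles infinity and the finite zeros.

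The Banach algebra argument in step (3) below is that of [1], [2], and is reproduced in full. The Abel transform, the wave kernel (see [12]), and the expression of a resolvent as the Laplace transform of a wave kernel are classical. Averaging a subharmonic function over disks to get past a singular majorant is also the starting point of Domar's proof of the loglog theorem [5], although no iteration is needed here.

## 2. THE MAIN RESULT

Let $K$ be the rotation subgroup of $G$, so that $G/K$ is the unit disk $\mathbb D$ with its hyperbolic metric. We regard radial functions as functions of $x=\cosh r$, where $r$ is the distance to the origin. With the normalization of [1], the convolution algebra $L^1(G//K)$ is $L^1([1,\infty),\frac12dx)$. We denote its norm by $\|f\|$ and put $\langle f,g\rangle=\frac12\int_1^\infty fg\,dx$ for bounded $g$. The Fourier transform is
$$\hat f(s)=\frac12\int_1^\infty f(x)P_{s-1}(x)\,dx,\qquad s\in\mathcal S=\{0\le\Re s\le1\}.$$

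We use the following standard facts [10, Chapter IV], [11]. The algebra $L^1(G//K)$ is commutative, its characters are the maps $f\mapsto\hat f(s)$ with $s\in\mathcal S$, and $\hat f$ determines $f$. The function $\hat f$ is holomorphic inside $\mathcal S$, is bounded by $\|f\|$, and satisfies $\hat f(s)=\hat f(1-s)$. Since $P_0=1$, the integral of $f$ is $\hat f(1)=\hat f(0)$. The only further fact we need about Legendre functions is Mehler's formula [13, §7.4],
$$P_{z-1/2}(\cosh r)=\frac{\sqrt2}{\pi}\int_0^r\frac{\cosh zt}{\sqrt{\cosh r-\cosh t}}\,dt,\qquad r>0,\ z\in\mathbb C.\tag{2.1}$$

Decay is measured by
$$\delta_\infty(f)=-\limsup_{y\to+\infty}e^{-\pi y}\log|\hat f(\tfrac12+iy)|,\qquad \delta_0(f)=-\limsup_{\sigma\to0^+}\sigma\log|\hat f(\sigma)|.$$
The hull of an ideal consists of the points of $\mathcal S$ at which the transforms of all its elements vanish.

**Theorem 1** ([1], [2]). *Let $I$ be the closed ideal generated by a set $M\subseteq L^1(G//K)$, let $Z$ be its hull, and suppose that $\inf_{f\in M}\delta_\infty(f)=0$.*

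*(a) If $Z=\emptyset$, then $I=L^1(G//K)$.*

*(b) If $Z=\{0,1\}$ and $\inf_{f\in M}\delta_0(f)=0$, then $I=L^1_0(G//K)$.*

The hypotheses are also necessary, as we recall after the proof.

## 3. APPLICATIONS

The next two results are from [1], [2]. We include their short deductions from Theorem 1.

Let $\mu$ be a finite radial complex measure on $\mathbb D$, viewed also as a $K$-bi-invariant measure on $G$, and put $\hat\mu(s)=\int P_{s-1}\,d\mu$. A bounded function $u$ on $\mathbb D$ is called $\mu$-harmonic if $u*\mu=u$.

**Theorem 2.** *Suppose that $\mu(\mathbb D)=1$, $\mu(\{0\})\ne1$, $\hat\mu\ne1$ on $\mathcal S\setminus\{0,1\}$, and*
$$\limsup_{\sigma\to0^+}\sigma\log|1-\hat\mu(\sigma)|=0.$$
*Then each bounded $\mu$-harmonic function agrees almost everywhere with a harmonic function.*

This contains a theorem of Furstenberg [8].

**Corollary 3.** *The conclusion of Theorem 2 holds for every radial probability measure other than the point mass at $0$.*

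For a further application, to a "two circles" Morera theorem, see [2].

## 4. PROOFS

*Proof of Theorem* 1. Throughout we write
$$p(s)=s(s-1),\qquad z=s-\tfrac12,\qquad \lambda=\sigma+iy,\qquad w=\lambda-\tfrac12,$$
so that $w^2-z^2=p(\lambda)-p(s)$. Nonzero scalar factors do not affect $\delta_\infty$ or $\delta_0$, so we may assume that $\|f\|\le1$ for $f\in M$. There are six steps.

(1) Compute the transform and the norm of the wave kernel.

(2) Integrate this kernel to obtain $b_\lambda$ and $T_\lambda f$.

(3) Attach to each bounded $g$ annihilating $I$ a holomorphic function $R$ on $\mathbb C\setminus Z$.

(4) Prove a growth lemma.

(5) Apply the lemma to $R$ at infinity and, in case (b), at $0$.

(6) Identify $R$, and then $g$.

**(1) The wave kernel.** For $f\in L^1(G//K)$ define the Abel transform
$$k_f(t)=\frac1{\pi\sqrt2}\int_{\cosh t}^\infty\frac{f(x)\,dx}{\sqrt{x-\cosh t}},\qquad t>0.$$
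Mehler's formula and Fubini's theorem give
$$\int_0^\infty|k_f(t)|\cosh\frac t2\,dt\le\|f\|,\qquad \hat f(s)=\int_0^\infty k_f(t)\cosh zt\,dt.\tag{4.1}$$
For the inequality, use (2.1) with $z=\frac12$, where its left side is $1$.

For $\tau>0$ let $W_\tau(x)=\sqrt2\,(\cosh\tau-x)^{-1/2}$ if $1\le x<\cosh\tau$, and let $W_\tau(x)=0$ otherwise. Since
$$\int_\alpha^\beta\frac{dx}{\sqrt{(x-\alpha)(\beta-x)}}=\pi\qquad(\alpha<\beta),\tag{4.2}$$
the Abel transform of $W_\tau$ is the indicator function of $(0,\tau)$. As $W_\tau\ge0$, it follows that
$$\widehat{W_\tau}(s)=\frac{\sinh z\tau}{z},\qquad \|W_\tau\|=\widehat{W_\tau}(1)=2\sinh\frac\tau2.\tag{4.3}$$

**(2) The elements $b_\lambda$ and $T_\lambda f$.** For $\sigma>1$ put
$$b_\lambda=\int_0^\infty e^{-w\tau}W_\tau\,d\tau.$$
By (4.3),
$$\|b_\lambda\|\le\frac1{p(\sigma)},\qquad \hat b_\lambda(s)=\frac1{p(\lambda)-p(s)}.\tag{4.4}$$

For $0<\sigma<1$ and $f\in L^1(G//K)$ put
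$$T_\lambda f=\int_0^\infty k_f(t)\int_0^t\cosh\big(w(t-\tau)\big)\,W_\tau\,d\tau\,dt.$$
We use the elementary identity
$$(w^2-z^2)\int_0^t\cosh\big(w(t-\tau)\big)\frac{\sinh z\tau}{z}\,d\tau=\cosh wt-\cosh zt.\tag{4.5}$$
Take it first with $\frac12$ and $\Re w$ in place of $z$ and $w$. Together with (4.3), it shows that
$$\int_0^t\big|\cosh\big(w(t-\tau)\big)\big|\,\|W_\tau\|\,d\tau\le\frac{\cosh(t/2)}{|p(\sigma)|}.$$
By (4.1), the integral defining $T_\lambda f$ therefore converges absolutely in $L^1(G//K)$. Taking its transform and using (4.5) and (4.1) again, we obtain
$$\|T_\lambda f\|\le\frac{\|f\|}{|p(\sigma)|},\qquad \big(p(\lambda)-p(s)\big)\widehat{T_\lambda f}(s)=\hat f(\lambda)-\hat f(s).\tag{4.6}$$

**(3) The resolvent transform.** Adjoin a unit $\mathbf 1$ to $L^1(G//K)$. The characters of the quotient of this algebra by $I$ are the evaluations at points of $Z$ and the character which annihilates $L^1(G//K)$. The element $e_\lambda=\mathbf 1+(p(\lambda)-2)b_2$ has the value $1$ at the last character, and
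$$\hat e_\lambda(s)=\frac{p(\lambda)-p(s)}{2-p(s)}.$$
Hence $e_\lambda$ is invertible modulo $I$ when $\lambda\notin Z$. Thus
$$B_\lambda=(e_\lambda+I)^{-1}(b_2+I)\in L^1(G//K)/I$$
is holomorphic on $\mathbb C\setminus Z$, and $B_\lambda=B_{1-\lambda}$. Comparing transforms gives
$$e_\lambda*b_\lambda=b_2\quad(\sigma>1),\qquad e_\lambda*T_\lambda f=\hat f(\lambda)b_2-f*b_2\quad(0<\sigma<1).$$
So $B_\lambda=b_\lambda+I$ in the first range, and $\hat f(\lambda)B_\lambda=T_\lambda f+I$ in the second whenever $f\in I$.

Now fix $g\in L^\infty([1,\infty))$ which annihilates $I$ and has $\|g\|_\infty\le1$. Put $R(\lambda)=\langle B_\lambda,g\rangle$. Then $R$ is holomorphic on $\mathbb C\setminus Z$ and $R(\lambda)=R(1-\lambda)$. By (4.4) and (4.6),
$$|R(\lambda)|\le\frac1{|p(\sigma)|}\qquad(\lambda\notin\mathcal S),\tag{4.7}$$
$$|\hat f(\lambda)R(\lambda)|\le\frac1{|p(\sigma)|}\qquad(0<\sigma<1,\ f\in M).\tag{4.8}$$

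**(4) The growth lemma.** Let $\Omega=\{|\zeta|>1\}\setminus(-\infty,0]$ and $\kappa(\zeta)=2\pi|\zeta|^2/|\Re\zeta|$.

**Lemma 4.** *Let $\Phi$ be holomorphic in $\Omega$, and assume the following.*

*(i) $|\Phi|\le\kappa$ on $\Omega\cap\{\Re\zeta<0\}$.*

*(ii) For each $\varepsilon>0$ there is a holomorphic function $F$ on $\{\Re\zeta>0\}$ such that $|F|\le1$, $|F\Phi|\le\kappa$ on $\Omega\cap\{\Re\zeta>0\}$, and $|F(r)|\ge e^{-\varepsilon r}$ for arbitrarily large real $r$.*

*Then $\Phi(\zeta)=O(|\zeta|^2)$ as $\zeta\to\infty$ in $\Omega$.*

*Proof.* Fix $\varepsilon$ and $F$, and let $r$ be large with $|F(r)|\ge e^{-\varepsilon r}$. Put $v=-\log|F|$ on the right half-plane and $v=0$ elsewhere. Then $v\ge0$, and
$$\log|\Phi|\le\log\kappa+v\quad\text{almost everywhere in }\Omega.$$

The map $\zeta\mapsto(\zeta-r)/(\zeta+r)$ takes the right half-plane, where $v$ is superharmonic, onto $\mathbb D$, and it sends $r$ to $0$. Its Jacobian $4r^2/|\zeta+r|^4$ is at least $4/(81r^2)$ when $|\zeta|<2r$. The area mean value inequality on $\mathbb D$ therefore gives
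$$\frac4{\pi r^2}\int_{|\zeta|<2r}v\,dA\le81\,v(r)\le81\varepsilon r.$$

Suppose that $|\zeta_0+1|=r$ and $\Re\zeta_0\ge-1$. The disk with center $\zeta_0$ and radius $r/2$ lies in $\Omega\cap\{|\zeta|<2r\}$. The mean of $\log\kappa$ over this disk is at most $O(\log r)$, uniformly in $\zeta_0$, because $\log^+(1/|x|)$ is integrable on $\mathbb R$. Since $\log|\Phi|$ is subharmonic, we get
$$\log|\Phi(\zeta_0)|\le O(\log r)+81\varepsilon r\le82\varepsilon r\tag{4.9}$$
once $r$ is large enough.

Next let $U=\{\Re\zeta>-1,\ |\zeta+1|>3\}$, whose closure lies in $\Omega$. Choose $C\ge1$, independent of $\varepsilon$ and $r$, so that the subharmonic function
$$\psi(\zeta)=\log\frac{|\Phi(\zeta)|}{C|\zeta+1|^2}$$
is nonpositive on $\partial U$. This is possible by (i) on the two rays of $\partial U$, and by compactness on its semicircle. The function
$$h_r(\zeta)=\Re\frac{2}{\xi+1/\xi},\qquad \xi=\frac{\zeta+1}{r},$$
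is positive and harmonic for $\Re\zeta>-1$. At $\xi=e^{i\theta}$, $|\theta|<\pi/2$, it equals $1/\cos\theta\ge1$. By (4.9) and the maximum principle,
$$\psi\le82\varepsilon r\,h_r\qquad\text{in }U\cap\{|\zeta+1|<r\}.$$
Fix $\zeta\in U$ and let $r\to\infty$ through the admissible values. Since $rh_r(\zeta)\to2\Re(\zeta+1)$, we find that $\psi(\zeta)\le164\varepsilon\,\Re(\zeta+1)$. As $\varepsilon$ is arbitrary, $\psi\le0$ in $U$. For $\Re\zeta\le-1$, the required bound is contained in (i). □

**(5) Two changes of variable.** Consider the conformal maps
$$\zeta=e^{-i\pi(\lambda-1/2)}\quad(-\tfrac12<\sigma<\tfrac32),\qquad\qquad \zeta=\cot\frac{\pi\lambda}2\quad(-1<\sigma<1).$$
Their ranges are $\mathbb C\setminus(-\infty,0]$ and the Riemann sphere minus the segment $[-i,i]$. Both ranges contain $\Omega$, and no point of $\Omega$ corresponds to $\lambda=0$ or $1$. The two maps satisfy, respectively,
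$$\frac{\Re\zeta}{|\zeta|}=\sin\pi\sigma,\qquad\qquad\frac{2\Re\zeta}{1+|\zeta|^2}=\frac{\sin\pi\sigma}{\cosh\pi y}.$$
So in either case $\Re\zeta>0$ corresponds to the interior of $\mathcal S$, and points with $\Re\zeta<0$ correspond to points outside $\mathcal S$. Moreover, for $\zeta\in\Omega$,
$$\frac{|\Re\zeta|}{|\zeta|^2}\le|\sin\pi\sigma|\le\pi\min(|\sigma|,|1-\sigma|)\le2\pi|p(\sigma)|.$$
Thus $1/|p(\sigma)|\le\kappa(\zeta)$. Put $\Phi(\zeta)=R(\lambda)$ and $F(\zeta)=\hat f(\lambda)$, where $f\in M$. Then $|F|\le1$, and (4.7) and (4.8) give $|\Phi|\le\kappa$ and $|F\Phi|\le\kappa$ on the sets required in Lemma 4. It remains to check the lower bound on $|F(r)|$.

Under the first map, $\frac12+iy$ goes to $r=e^{\pi y}$, so
$$\limsup_{r\to\infty}r^{-1}\log|F(r)|=-\delta_\infty(f).$$
Since $\inf_M\delta_\infty=0$, the lemma applies. Using also $R(\lambda)=R(1-\lambda)$, we obtain
$$R(\sigma+iy)=O(e^{2\pi|y|})\quad\text{as }|y|\to\infty,\text{ uniformly for }-\tfrac12<\sigma<\tfrac32.\tag{4.10}$$

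In case (b) we use the second map as well. A small $\sigma>0$ goes to $r\sim2/(\pi\sigma)$, so
$$\limsup_{r\to\infty}r^{-1}\log|F(r)|=-\tfrac\pi2\,\delta_0(f),$$
and the lemma applies again. It gives $R(\lambda)=O(|\lambda|^{-2})$ near $0$, first off the negative axis and then on it by continuity. Hence $R$ has at most a pole at $0$. By (4.7) on the negative axis, the order of this pole is at most one.

**(6) Conclusion.** Put $c=0$ in case (a) and $c=-\operatorname{Res}(R;0)$ in case (b). The function $R-c/p$ is regular at $0$ and invariant under $\lambda\mapsto1-\lambda$, so it is entire. By (4.7) it is bounded outside the strip $-\frac14<\sigma<\frac54$, and by (4.10) it is $O(e^{2\pi|y|})$ inside. The Phragmén–Lindelöf theorem for a strip shows that it is bounded. It tends to $0$ along the positive axis, so it vanishes identically by Liouville's theorem.

For $\sigma>1$ we have $R(\lambda)=\langle b_\lambda,g\rangle$ and $1/p(\lambda)=\hat b_\lambda(1)=\langle b_\lambda,1\rangle$. Therefore
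$$0=\langle b_\lambda,g-c\rangle=\int_0^\infty e^{-w\tau}\langle W_\tau,g-c\rangle\,d\tau\qquad(\Re w>\tfrac12).$$
By uniqueness for Laplace transforms, $\langle W_\tau,g-c\rangle=0$ for almost every $\tau$. That is,
$$\int_1^\xi\frac{g(x)-c}{\sqrt{\xi-x}}\,dx=0\quad\text{for almost every }\xi>1.$$
Multiply by $(\beta-\xi)^{-1/2}$ and integrate over $1<\xi<\beta$. By (4.2), $\int_1^\beta(g-c)\,dx=0$ for every $\beta>1$, so $g=c$ almost everywhere.

In case (a), then, only $0$ annihilates $I$, and the Hahn–Banach theorem gives $I=L^1(G//K)$. In case (b), only constants annihilate $I$, so $I\supseteq L_0^1(G//K)$. The opposite inclusion holds because $0\in Z$. □

*Remark.* The necessity of the hypotheses is also due to [2], and can be seen as follows. Suppose that $F$ is holomorphic with $|F|\le1$ in the right half-plane, and that $e^{ar}F(r)$ is bounded for $r>0$, where $a>0$. The Phragmén–Lindelöf theorem, applied in two quadrants and then in the half-plane, gives $|F(\zeta)|\le e^{-a\Re\zeta}$. So if $\inf_M\delta_\infty$ or $\inf_M\delta_0$ is positive, then in the corresponding variable of step (5) we have $|\hat f(\lambda)|\le\|f\|e^{-a\Re\zeta}$, with a fixed $a>0$, for all $f$ in the ideal generated algebraically by $M$. This bound passes to $I$. It fails for $b_2-3b_3\in L^1_0(G//K)$, whose transform is the rational function $2p/((2-p)(6-p))$. This transform vanishes only at $0$ and $1$, while $\hat b_2$ never vanishes, so the conditions on the hull are necessary too.

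*Proof of Theorem* 2. As in (4.1),
$$\hat\mu(s)=\mu(\{0\})+\int_0^\infty k(t)\cosh zt\,dt,\qquad\int_0^\infty|k(t)|\cosh\frac t2\,dt<\infty,\tag{4.11}$$
where $k$ is the Abel transform of the part of $\mu$ off the origin. By the Riemann–Lebesgue lemma, $\hat\mu(\frac12+iy)\to\mu(\{0\})\ne1$. The function $f=b_2-\mu*b_2$ has transform $(1-\hat\mu)/(2-p)$, so Theorem 1(b) applies to $M=\{f\}$.

If $u$ is bounded and $u*\mu=u$, then $u*f=0$. Hence $u*h=0$ for all $h\in L_0^1(G//K)$. In particular, $\Delta(u*\varphi)=u*\Delta\varphi=0$ for every radial test function $\varphi$, where $\Delta$ is the invariant Laplacian. Letting $\varphi$ run through an approximate identity, we get $\Delta u=0$ in the sense of distributions, and Weyl's lemma applies. □

*Proof of Corollary* 3. In (4.11) we now have $k\ge0$ and $\int k>0$, and
$$1-\hat\mu(s)=\int_0^\infty k(t)\Big(\cosh\frac t2-\cosh zt\Big)\,dt.$$
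For $s\in\mathcal S\setminus\{0,1\}$, the bracket has positive real part for almost every $t$, so $\hat\mu(s)\ne1$. For $0<s<1$ the bracket equals $2\sinh\frac{st}2\sinh\frac{(1-s)t}2$, which is at least $s(1-s)t^2/2$. Thus $1-\hat\mu(s)$ lies between a positive multiple of $s(1-s)$ and $1$, and Theorem 2 applies. □
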